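\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Tropical oriented matroids and subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ardila and Develin's theorem that the vertices of a tropical oriented matroid form a subdivision of a product of two simplices. We also give a short elementary proof of the converse, which is due to Oh and Yoo for triangulations and to Horn in general.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement of $n$ tropical hyperplanes in dimension $d-1$ is described combinatorially by its types, which record the sectors of each hyperplane that contain a given point. Develin and Sturmfels \cite{DS} showed that these types encode a regular subdivision of $\Delta_{n-1}\times\Delta_{d-1}$. Ardila and Develin \cite{AD} isolated four properties of the types, and took them as the axioms of a tropical oriented matroid. Their main theorem says that these axioms are enough to produce a subdivision, no longer necessarily regular \cite[Theorem 6.2]{AD}.\footnote{We follow the numbering of the June 2007 preprint. Later papers cite this result as Theorem 6.3.} They conjectured the converse, and proved it for triangulations with $d=3$.

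The proof in \cite{AD} relies on a criterion from \cite{AB, Santos}, which recognizes a subdivision by finding a second cell across each interior facet. That cell is built by eliminating with one boundary type at a time, and controlling the outcome along spanning trees. Jiang, Yao, Yu, and Zhang \cite{JYYZ} recently extended this construction to root polytopes. As for the converse, Oh and Yoo \cite{OY} proved it for triangulations using degree vectors, total unimodularity, and an induction on shortest paths. Horn \cite{Horn} proved it for all subdivisions through a topological representation theorem, and the converse in \cite{JYYZ} is deduced from hers.

Our aim is to prove both directions directly from the definitions, using only basic facts about faces of polytopes. For the theorem of Ardila and Develin, we take a point of the product and approximate it as well as possible within the cells at hand. If the approximation were not exact, induction on $d$ and elimination would improve it. This needs neither the facet criterion nor the spanning tree construction. For the converse, we look at the first cell that a straight segment enters on its way from one cell to another. The faces of this cell supply the next step of the elimination.

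\medskip

Section \ref{sec:defs} fixes notation, and Section \ref{sec:types} translates refinement and comparability into convex geometry. Section \ref{sec:forward} proves the theorem of Ardila and Develin. Section \ref{sec:converse} proves the converse, and Section \ref{sec:root} adapts both arguments to root polytopes. None of these theorems is new; our contribution lies in the proofs of Proposition \ref{prop:cover} and of the elimination axiom in Section \ref{sec:converse}. Borrowed ideas are credited where they appear.

\section{Basic definitions}\label{sec:defs}

We identify an $n$-tuple $A=(A_1,\ldots,A_n)$ of subsets of $[d]$ with the set of pairs $\{(i,j): j\in A_i\}\subseteq[n]\times[d]$. It is a \textbf{type} if no $A_i$ is empty. The next two definitions are those of \cite{AD}.

\begin{defn}
Let $A$ and $B$ be types.
\begin{itemize}
\item For $z\in\RR^d$, the \textbf{refinement} $A^z$ is the type whose $i$-th coordinate consists of the $j\in A_i$ for which $z_j$ is largest.\footnote{In \cite{AD}, the vector $z$ is replaced by the ordered partition of $[d]$ into its level sets.}
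\item An \textbf{elimination} of $A$ and $B$ at position $r\in[n]$ is a type $C$ such that $C_r=A_r\cup B_r$ and $C_i\in\{A_i,B_i,A_i\cup B_i\}$ for all $i$.
\item The \textbf{comparability graph} $CG_{A,B}$ on $[d]$ has an edge for each choice of $i\in[n]$, $j\in A_i$, and $k\in B_i$. The edge points from $j$ to $k$, unless $j,k\in A_i\cap B_i$, in which case it is undirected. Walks follow directed edges forwards and undirected edges either way. The graph is \textbf{acyclic} if no closed walk uses a directed edge.
\end{itemize}
\end{defn}

\begin{defn}
A set $M$ of types is a \textbf{tropical oriented matroid} with parameters $(n,d)$ if the following hold.
\begin{itemize}
\item Boundary: $M$ contains $(j,\ldots,j)$ for every $j\in[d]$.
\item Elimination: Any two types of $M$ have an elimination in $M$ at every position.
\item Comparability: $CG_{A,B}$ is acyclic for all $A,B\in M$.
\item Surrounding: $M$ is closed under refinement.
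\end{itemize}
A type $A\in M$ is a \textbf{vertex} if the graph on $[d]$ which joins two elements whenever they lie in a common $A_i$ is connected. Equivalently, $A$ is connected as a bipartite graph on $[n]\sqcup[d]$.
\end{defn}

The polytope $P=\Delta_{n-1}\times\Delta_{d-1}\subset\RR^n\times\RR^d$ has vertices $v_{ij}=(e_i,e_j)$. For $A\subseteq[n]\times[d]$, let $P_A$ be the convex hull of the $v_{ij}$ with $(i,j)\in A$.

\begin{defn}
A \textbf{subdivision} of $P$ is a collection of full-dimensional polytopes $P_A$ which cover $P$, any two of which meet in a common (possibly empty) face. Its \textbf{cells} are the nonempty faces of these polytopes. Its \textbf{types} are the types $A$ for which $P_A$ is a cell.
\end{defn}

As in any polytopal complex, two cells of any dimensions meet in a common face.

We will describe points of $P$ by matrices. A \textbf{flow} is a nonnegative $n\times d$ matrix $a$, and it is a \textbf{flow on $A$} if its support is contained in $A$. We write $\pi(a)=\sum a_{ij}v_{ij}$ for the vector of its row sums and column sums. Thus $P_A$ consists of the points $\pi(a)$, where $a$ is a flow on $A$ whose entries add up to $1$. Those flows whose support is all of $A$ give the relative interior of $P_A$.

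\section{Properties of types}\label{sec:types}

The facts in this section are known; compare \cite[Section 6]{AD}, \cite[Part I, Section 3]{Horn}, and \cite[Lemma 12.6]{Postnikov}. We include their proofs for completeness.

The affine functions on $P$ are those of the form $v_{ij}\mapsto f_j-g_i$, with $f\in\RR^d$ and $g\in\RR^n$. Such a function vanishes on $P_A$ when $(g,f)$ is constant on each component of the bipartite graph $A$, and it vanishes on $P$ when $(g,f)$ is constant. So $P_A$ is full-dimensional if and only if $A$ is connected.

\begin{lem}\label{lem:faces}
For types $A$ and $B$, the polytope $P_B$ is a face of $P_A$ if and only if $B$ is a refinement of $A$.
\end{lem}

\begin{proof}
A face of $P_A$ is the zero set of a function $f_j-g_i$ which is nonpositive on $A$. It has a vertex $v_{ij}$ for every $i$ exactly when $g_i=\max_{j\in A_i}f_j$ for every $i$, and in that case it is $P_{A^f}$.
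\end{proof}

\begin{lem}\label{lem:sep}
For types $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item $CG_{A,B}$ is acyclic.
\item There are $f\in\RR^d$ and $g\in\RR^n$ such that $f_j-g_i$ is negative on $A\setminus B$, zero on $A\cap B$, and positive on $B\setminus A$.
\item $P_A$ and $P_B$ meet in a common face.
\end{enumerate}
When these hold, any flows $a$ on $A$ and $b$ on $B$ with $\pi(a)=\pi(b)$ are flows on $A\cap B$.
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$: Let $f_k$ be the number of elements of $[d]$, including $k$, from which one can walk to $k$. By acyclicity, for $j\in A_i$ and $k\in B_i$ we have $f_j\le f_k$, with equality exactly when $j,k\in A_i\cap B_i$. Take $g_i$ to be the average of $\max_{j\in A_i}f_j$ and $\min_{k\in B_i}f_k$.

$(2)\Rightarrow(3)$: The function $f_j-g_i$ is nonpositive on $P_A$ and nonnegative on $P_B$, and its zero set in each is $P_{A\cap B}$.

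$(3)\Rightarrow(1)$: A closed walk $j_0,j_1,\ldots,j_m=j_0$ comes with positions $i_s$ such that $(i_s,j_{s-1})\in A$ and $(i_s,j_s)\in B$. The points $v_{i_sj_{s-1}}$ and the points $v_{i_sj_s}$ have the same average, which therefore lies in $P_A\cap P_B$. Being a face of both polytopes, $P_A\cap P_B$ contains all of these points. So every edge of the walk is undirected.

Finally, if $\pi(a)=\pi(b)$, then $0\ge\sum a_{ij}(f_j-g_i)=\sum b_{ij}(f_j-g_i)\ge0$, and every term must vanish.
\end{proof}

\section{From tropical oriented matroids to subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$}\label{sec:forward}

Fix a tropical oriented matroid $M$. By Lemma \ref{lem:sep} its polytopes $P_A$ meet properly, so the issue is whether they cover $P$. We use elimination only through the next lemma, which restates a step in the proof of \cite[Theorem 4.6]{AD}.

\begin{lem}\label{lem:repeat}
Let $A,B\in M$, and let $F$ be a subset of $A$ which is not contained in $B$. Then there are a type $C\in M$ containing $F$ and a position $i$ such that $F_i\not\subseteq B_i$ and $B_i\subseteq C_i$.
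\end{lem}

\begin{proof}
Start with $C=B$, and call a position $i$ bad if $F_i\not\subseteq C_i$. While there is a bad position, replace $C$ by an elimination of $A$ and $C$ at that position. At each step, every $C_i$ either stays the same or comes to contain $A_i\supseteq F_i$. So the set of bad positions strictly shrinks, and $C_i=B_i$ for as long as $i$ is bad. The final $C$ and the last position used are as required.
\end{proof}

We now prove the covering property by choosing a nearest point and improving it, a device familiar from B\'ar\'any's proof of the colorful Carath\'eodory theorem \cite{Barany}.

\begin{prop}\label{prop:cover}
For every flow $x$ there are a type $A\in M$ and a flow $a$ on $A$ with $\pi(a)=\pi(x)$.
\end{prop}

\begin{proof}
We use induction on $d$. Among all $A\in M$ and all flows $a$ on $A$ with the same row sums as $x$, choose a pair minimizing $\sum_j\delta_j^2$, where
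\[
\delta_j=\sum_i x_{ij}-\sum_i a_{ij}
\]
is the deficit of column $j$. The minimum exists because these flows form a nonempty compact set. Suppose that $\delta\ne0$. The deficits add up to $0$, so $S=\{j:\delta_j>0\}$ is a nonempty proper subset of $[d]$; in particular, $d>1$. Let $F$ be the support of $a$.

The types of $M$ which use only elements of $S$ form a tropical oriented matroid with parameters $(n,|S|)$, since elimination and refinement introduce no new elements. Let $a'$ be obtained from $a$ by setting the columns outside $S$ to zero. By induction, there are a type $B\in M$ using only elements of $S$ and a flow $b$ on $B$ with $\pi(b)=\pi(a')$. By Lemma \ref{lem:sep}, $a'$ is a flow on $B$. Hence
\[
F\setminus B=\{(i,k)\in F: k\notin S\}.
\]
This set is nonempty, because a column of $a$ with negative deficit cannot be zero.

Take $C$ and $i$ from Lemma \ref{lem:repeat}, and pick $k\in F_i\setminus B_i$ and $j\in B_i\subseteq C_i$. Then $k\notin S$ and $j\in S$, so $\delta_j>\delta_k$. Moving a small amount $\epsilon>0$ from $a_{ik}$ to $a_{ij}$ gives a flow on $C$ with the same row sums, and changes the sum of squared deficits by $-2\epsilon(\delta_j-\delta_k)+2\epsilon^2<0$. This contradicts the choice of $a$.
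\end{proof}

\begin{thm}\cite{AD}\label{thm:main}
Let $M$ be a tropical oriented matroid with parameters $(n,d)$. The polytopes $P_V$, where $V$ ranges over the vertices of $M$, form a subdivision of $\Delta_{n-1}\times\Delta_{d-1}$. Moreover, $M$ is the set of types of this subdivision.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cover}, the finitely many polytopes $P_A$ with $A\in M$ cover $P$. The full-dimensional ones are the $P_V$. Their union is closed and dense in $P$, so it is all of $P$. They meet in common faces by Lemma \ref{lem:sep}, so they form a subdivision.

Every type of this subdivision is in $M$, by Lemma \ref{lem:faces} and the surrounding axiom. Conversely, given $A\in M$, some $P_V$ contains a relative interior point of $P_A$. The common face $P_A\cap P_V$ is then all of $P_A$, so $P_A$ is a cell.
\end{proof}

In particular, every type of $M$ is a refinement of a vertex. This is \cite[Theorem 4.6]{AD}, whose proof carries the weight of the original argument; here it is a consequence.

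\section{From subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$ to tropical oriented matroids}\label{sec:converse}

Now fix a subdivision $\Sigma$ of $P$. To eliminate between two of its types, we will turn the first into the second a few coordinates at a time. The next lemma tells us which coordinates can go first.

\begin{lem}\label{lem:step}
Let $A\neq B$ be types of $\Sigma$. There are a type $C\supseteq A$ of $\Sigma$ and a set $S\subseteq[d]$ such that $C_i\cap S\in\{\emptyset,B_i\}$ for every $i$, and $C_h\cap S=B_h$ for some $h$ with $A_h\ne B_h$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be flows with supports $A$ and $B$, each with entries adding up to $1$. Since there are finitely many cells, one of them contains an initial piece of the segment from $\pi(a)$ to $\pi(b)$. The midpoint of this piece is $\pi(x)$, where $x=(1-\epsilon)a+\epsilon b$ and $0<\epsilon<1$. Let $P_C$ be the face of that cell which has $\pi(x)$ in its relative interior. Then $\pi(x)=\pi(c)$ for a flow $c$ with support exactly $C$, and $C$ is a type because the row sums of $x$ are positive. The face $P_C$ also contains the endpoint $\pi(a)$, so $A\subseteq C$ by Lemma \ref{lem:sep}.

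Lemma \ref{lem:sep} also gives $f$ and $g$ such that
\[
f_j\le g_i \text{ on } C,\qquad f_j\ge g_i\text{ on } B,
\]
with equality in each case exactly on $C\cap B$. Among the positions where $A$ and $B$ differ, let $h$ be one with $g_h$ largest. Put
\[
I=\{i: g_i>g_h\},\qquad J=\{j: f_j>g_h\},\qquad S=\{j:f_j=g_h\}.
\]
For $i\in I$ we have $A_i=B_i\subseteq J$, and for $i\notin I$ we have $C_i\cap J=\emptyset$. Subtracting the sum of the rows in $I$ from the sum of the columns in $J$, first in $x$ and then in $c$, we get
\[
\sum_{i\notin I,\ j\in J}x_{ij}\;=\;-\sum_{i\in I,\ j\notin J}c_{ij}.
\]
Both sides must be zero. Thus $B_i\cap J=\emptyset$ for $i\notin I$, and $C_i\subseteq J$ for $i\in I$.

If $g_i>g_h$, then $C_i\subseteq J$, so $C_i$ misses $S$. If $g_i<g_h$, then $f_j<g_h$ on $C_i$, so again $C_i$ misses $S$. If $g_i=g_h$, then $B_i$ misses $J$, so $f_j=g_i$ on $B_i$. The equality condition then gives $C_i\cap S=C_i\cap B_i=B_i$.
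\end{proof}

\begin{thm}\cite{Horn, OY}\label{thm:converse}
The types of a subdivision $\Sigma$ of $\Delta_{n-1}\times\Delta_{d-1}$ form a tropical oriented matroid. Consequently, Theorem \ref{thm:main} gives a bijection between tropical oriented matroids with parameters $(n,d)$ and subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$.
\end{thm}

\begin{proof}
\textit{Surrounding} and \textit{comparability} follow from Lemmas \ref{lem:faces} and \ref{lem:sep}.

\textit{Boundary}: Let $T=(j,\ldots,j)$, so that $P_T$ is a face of $P$. A flow representing its barycenter is a flow on $T$ with positive row sums, so its support is $T$. A cell containing this barycenter therefore contains $P_T$, necessarily as a face.

\textit{Elimination}: We eliminate $A$ and $B$ at position $r$ by induction on the number of positions where they differ. If $A=B$, take $A$. Otherwise, take $C$, $S$, and $h$ from Lemma \ref{lem:step}. Since $P_A=P_A\cap P_C$ is a face of $P_C$, we have $A=C^u$ for some $u\in\RR^d$. For $t\in\RR$, let $D(t)$ be the refinement of $C$ by the vector whose $j$-th entry is $\max(u_j,t)$ for $j\in S$ and $u_j$ for $j\notin S$. This is a type of $\Sigma$. If $C_i\cap S=\emptyset$, then $D(t)_i=A_i$ for all $t$. If $C_i\cap S=B_i$, then
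\[
D(t)_i=\begin{cases}A_i&\text{if } t<t_i,\\ A_i\cup B_i&\text{if } t=t_i,\\ B_i&\text{if } t>t_i,\end{cases}
\qquad\text{where } t_i=\max_{j\in C_i}u_j.
\]
So if $C_r\cap S=B_r$, then $D(t_r)$ is the desired elimination. Otherwise let $A'=D(t)$ for large $t$. We have $A'_i\in\{A_i,B_i\}$ for all $i$, with $A'_r=A_r$ and $A'_h=B_h$. By induction $A'$ and $B$ have an elimination at $r$ among the types of $\Sigma$, and it is also an elimination of $A$ and $B$ at $r$.

The vertices of this tropical oriented matroid are the types of the full-dimensional cells of $\Sigma$. Together with the last assertion of Theorem \ref{thm:main}, this shows that the two constructions are inverse to each other.
\end{proof}

The types $D(t)$ imitate, inside a single cell, the tropical line segment used for hyperplane arrangements in \cite[Theorem 3.6]{AD}. For example, take the triangulation of a prism with vertices $(123,1)$, $(23,13)$, and $(2,123)$, and let $A=(1,1)$ and $B=(2,3)$. The segment first enters $C=(123,1)$. We find $S=\{2\}$, and $D(t)$ runs through $(1,1)$, $(12,1)$, $(2,1)$. Starting again from $(2,1)$, we get $C=(2,13)$ and the types $(2,1)$, $(2,13)$, $(2,3)$. The eliminations at positions $1$ and $2$ are $(12,1)$ and $(2,13)$.

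\section{Root polytopes}\label{sec:root}

The same proofs give the generalization proposed in \cite{OY} and established in \cite{JYYZ}. Fix a type $G$. A \textbf{$G$-tropical oriented matroid} is a set of types contained in $G$ which satisfies elimination, comparability, and surrounding, and contains every \textbf{total} refinement of $G$; \emph{i.e.}, every refinement whose coordinates are singletons. Subdivisions of the \textbf{root polytope} $P_G$ are defined as for $P$, with pieces of the same dimension as $P_G$.

\begin{thm}\cite{JYYZ}
Taking types is a bijection from the subdivisions of $P_G$ to the $G$-tropical oriented matroids.
\end{thm}

\begin{proof}
Section \ref{sec:converse} applies with $P_G$ in place of $P$, letting $T$ be any total refinement of $G$. The proof of Theorem \ref{thm:main} also applies, letting $V$ range over the types with $\dim P_V=\dim P_G$, once we have Proposition \ref{prop:cover} for flows $x$ on $G$.

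We prove the latter by induction on $|G|$. Define $a$, $\delta$, $S$, and $F$ as before, and suppose that $\delta\ne0$. Let $G'$ be the refinement of $G$ by the indicator vector of $S$. If $F$ were contained in $G'$, then $a$ would place in $S$ the whole of every row $i$ for which $G_i$ meets $S$. This is at least as much as $x$ places in $S$, contradicting $\sum_{j\in S}\delta_j>0$. So $F\not\subseteq G'$, and in particular $G'\ne G$.

The types of $M$ contained in $G'$ form a $G'$-tropical oriented matroid, because $(G^z)^w=G^{z+\epsilon w}$ for small $\epsilon>0$. Applying the induction hypothesis and Lemma \ref{lem:sep} to the restriction of $a$ to $G'$, we get $B\in M$ with $F\cap G'\subseteq B\subseteq G'$. Take $C$ and $i$ from Lemma \ref{lem:repeat}, and pick $k\in F_i\setminus B_i$ and $j\in B_i$. Then $k\in G_i\setminus G'_i$ and $j\in G'_i$, so $k\notin S$ and $j\in S$. Moving $\epsilon$ from $a_{ik}$ to $a_{ij}$ gives the same contradiction as before.
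\end{proof}

\end{document}
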